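\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{How much can the CMB Power Spectrum tell about the Higgs Mass?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model is considered in a Universe dominated by the rigid state, where
the Higgs mass has been estimated from the peaks of the Cosmic Microwave Background.
We show that the postulates behind this estimate exclude it, whatever the kinetics
of the primordial bosons. Any observable that depends on the vacuum data in a ball
of radius $R$ has a direction-averaged correlation coefficient of at most
$R^2/[2s(s-2R)]$ at distance $s>2R$, and the factor $1/2$ is optimal. This gives an
asymptotically sharp bound on the anisotropy of the direct photons and shows that
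their spectrum has no peaks, up to an explicit negligible remainder. With
rescattering included, the anisotropy of electroweak origin obeys
$C_\ell<2\cdot10^{-35}$, against the observed $10^{-13}$. It supplies less than
$10^{-7}$ nats of information on the Higgs mass to a full-sky map with
$1\,\mu$K\,arcmin noise.
\end{abstract}
\maketitle

\section{Introduction}

The Planck measurements \cite{Planck} place the first three peaks of the Cosmic
Microwave Background (CMB) spectrum $\cD_\ell=\ell(\ell+1)C_\ell/2\pi$ at
$\ell_1=220.6\pm0.6$, $\ell_2=538.1\pm1.3$ and $\ell_3=809.8\pm1.0$. In units of the
squared mean temperature, $\cD_\ell$ reaches $7.7\cdot10^{-10}$ at the first peak,
where $C_\ell\simeq10^{-13}$, and falls to $2.3\cdot10^{-10}$ at $\ell\simeq416$.
Arbuzov \textit{et al.} \cite{Arbuzov} attributed these peaks to two-photon
processes of Higgs, $W$ and $Z$ bosons created from the vacuum. A dimensional
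argument led them to
\begin{equation}\label{old}
m_h=2M_W(\ell_1/\ell_2)^{1/3}\simeq118~\mathrm{GeV}.
\end{equation}
With the Planck positions this formula gives $119.4\pm0.2$~GeV, while the measured
mass is $125.2\pm0.1$~GeV \cite{PDG}. The discrepancy rules out the formula, but
not the idea. The later accounts of the model \cite{Pervushin,Book} retain it, and
Ref.~\cite{Book} leaves a better estimate to a solution of the kinetic equations for
creation and decay of the bosons.

Causality is known to restrict early sources of anisotropy
\cite{Traschen,Robinson}, although sources that stay active until recombination
can produce peaks \cite{Turok}. Recent work establishes the white-noise infrared
behaviour of early causal sources, either for correlations of finite range
\cite{Greene,Durrer} or in second-order perturbation theory \cite{Hu}. These results
do not decide the present question. The initial state here is a quantum vacuum,
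which is correlated beyond the horizon \cite{Wald}, and its evolution is nonlinear.
Vacuum correlations are controlled by cluster theorems. The inverse-square law of
Araki, Hepp and Ruelle \cite{AHR} (see also \cite{Buchholz}) allows massless
particles, but its coefficient involves the energy carried by the observables.
Fredenhagen's bound \cite{Fredenhagen} involves only their variances, but requires a
mass gap.

In this paper we prove an inverse-square bound for autocorrelations that needs
neither an energy estimate nor a gap and has the optimal coefficient. We use it to
bound the CMB spectrum for all kinetics of the primordial bosons at once, and then
to bound the accuracy of any estimator of $m_h$. To our knowledge these results are
new. The proofs are completed in Appendices A--C.

\section{Vacuum initial data in the rigid Universe}

Let us consider General Relativity with the Standard Model (SM) and a free scalar
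$Q$ whose kinetic energy dominates at all epochs \cite{Arbuzov}. The spatially
infinite background is
\begin{equation}\label{bg}
ds^2=a^2(\eta)(d\eta^2-d\bx^2),\qquad a^2=\eta/\eta_0,\qquad \eta_0=(2H_0)^{-1}.
\end{equation}
In conformal variables the SM fields live in flat space, with masses proportional to
$a$. The bosons are created at $a_I\simeq(H_0/M_W)^{1/3}\simeq2.7\cdot10^{-15}$. The
processes behind Eq.~(\ref{old}) take place at $a<3\cdot10^{-14}$, and a Higgs boson
of width $4$~MeV decays at $a\simeq10^{-13}$. We choose a later instant $\eta_d$,
with scale factor $a_d$, and make three assumptions.

(i) \textit{Vacuum postulate.} At $\eta_I$ the state is the vacuum of the local
relativistic theory obtained by freezing the masses. It is the unique
translation-invariant state vector, and the energy--momentum spectrum lies in the
cone $\omega\ge|\bk|$. The Bogoliubov vacuum of Ref.~\cite{Arbuzov} is of this kind.

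(ii) \textit{Causality.} The evolution from $\eta_I$ to $\eta_d$ commutes with
spatial translations and carries no signal faster than light. Otherwise it is
arbitrary. Hence a field at $(\eta_d,\bx)$, averaged over a radius not exceeding
$\eta_d$, is an observable of the initial theory localized in the ball of radius
\begin{equation}
R=2\eta_d=2a_d^2\eta_0
\end{equation}
around $\bx$.

(iii) \textit{Rigid state dominance.} After $\eta_d$ the perturbations of the SM
matter are classical and linear. Their gravitational field is neglected, as the SM
energy is in Eq.~(\ref{bg}).

Below, $C_\ell=(2\ell+1)^{-1}\sum_m\langle|\Theta_{\ell m}|^2\rangle$ is the
spectrum of the anisotropy $\Theta=\Delta T/T$ that originates from the SM
perturbations present at $\eta_d$. By (iii), the later perturbations of $Q$ and of
the metric do not depend on the SM. Their contribution is included as an arbitrary
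additional term in Section~\ref{s5}. We assume $R\ll\eta_0$ and write
\begin{equation}
\lambda=\ln(\eta_0/R)+8 .
\end{equation}

\section{Correlations beyond the horizon}\label{s3}

Let $u(\bx)$ be a finite set of Hermitian observables $u_A(\bx)$, with zero mean and
finite variance, localized as in (ii). Denote by $\xi(s)$ the average of
$\sum_A\langle u_A(\bx)u_A(0)\rangle$ over the sphere $|\bx|=s$, and put
$\sigma^2=\xi(0)$. The spectral theorem and (i) give
\begin{equation}\label{spec}
\xi(s)=\sigma^2\int j_0(ks)\,d\mu(\omega,\bk),
\end{equation}
where $\mu$ is a rotation-invariant probability measure on the cone $\omega\ge k$.

Locality makes the density of $\mu$ on each mass shell an entire function of $k$,
and positivity bounds this function in the complex plane. In Appendix A we deduce
that
\begin{equation}\label{cluster}
|\xi(s)|\le\frac{\sigma^2R^2}{2s(s-2R)}\qquad\text{for all } s>2R .
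\end{equation}
No coupling constant or mass enters this inequality. The coefficient is optimal,
because a free massless scalar averaged with the weight $(R^2-\bx^2)^{-1/2}$ has
$\xi(s)\ge\sigma^2R^2/2s^2$.

The same argument gives the form of the tail. Let $\nu$ be the distribution of the
invariant mass $M=\sqrt{\omega^2-k^2}$ under $\mu$. There is a function $Z(M)$, with
$0\le Z(M)\le\frac12R^2(1+MR)$, such that
\begin{equation}\label{tail}
|s^2\xi(s)-W(s)|\le\frac{35\sigma^2R^4}{s^2}\quad(s\ge6R),\qquad
W(s)=\sigma^2\!\int\! Z(M)\,MsK_1(Ms)\,d\nu(M).
\end{equation}
Thus the tail is a positive superposition of free-field correlators, as in the
K\"all\'en--Lehmann representation, although $u$ is an extended composite operator.

On a sphere of radius $r$ the correlations have the Legendre coefficients
\begin{equation}\label{cl}
c_\ell(r)=\sigma^2\int j_\ell^2(kr)\,d\mu
=\frac1{2r^2}\int_0^{2r}\xi(s)P_\ell\Big(1-\frac{s^2}{2r^2}\Big)s\,ds .
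\end{equation}
We use $|\xi|\le\sigma^2$ below $s_0=(1+\sqrt{3/2})R$ and Eq.~(\ref{cluster}) above
it. For $2r\ge s_0$ this gives
\[
\int_0^{2r}|\xi|\,s\,ds\le\frac{\sigma^2}2\Big[s_0^2+R^2\ln\frac{2r-2R}{s_0-2R}\Big]
\le\frac{\sigma^2R^2}2\Big[\ln\frac rR+7.2\Big].
\]
For $2r<s_0$ one has $\lambda R^2/4r^2>1$, and $c_\ell\le\sigma^2$ always holds.
Therefore, for all $\ell$ and all $r\le\eta_0$,
\begin{equation}\label{shell}
c_\ell(r)\le\sigma^2\min\Big\{1,\frac{\lambda R^2}{4r^2}\Big\}.
\end{equation}

\section{The Early Universe as a source of direct photons}

Suppose first that the anisotropy is fixed in the electroweak epoch and reaches us
unchanged, as Eq.~(\ref{old}) presumes. Take for $u$ the local temperature
perturbation $\Theta_0$ at $\eta_d$. Photons moving in the direction $\bn$ then show
$\Theta(\bn)=\Theta_0(-\chi\bn)$, where $\chi=\eta_0-\eta_d$. So
$C_\ell=4\pi c_\ell(\chi)$, and
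\begin{equation}\label{direct}
C_\ell\le\pi\lambda\sigma^2(R/\chi)^2 .
\end{equation}
For the free-field example above, Eqs.~(\ref{tail}) and (\ref{cl}) give
$C_\ell=\pi\sigma^2(R/\chi)^2[\ln(\chi/R)+O(1)]$ at fixed $\ell$. The power, the
logarithm and the coefficient in Eq.~(\ref{direct}) are therefore all sharp under
our localization assumption.

The shape of the spectrum is restricted much more strongly than its height. The
positive tail $W$ can only make $\cD_\ell$ grow with $\ell$, so any decrease must
come from the remainder in Eq.~(\ref{tail}). Appendix B shows that, for all
$\ell<\ell'$,
\begin{equation}\label{nopeak}
\cD_\ell-\cD_{\ell'}\le22\,\lambda\sigma^2\,[\ell'(\ell'+1)]^2\,(R/\chi)^4 .
\end{equation}

Take $a_d=10^{-12}$, when all the bosons have decayed. Then
$R/\chi\simeq2\cdot10^{-24}$ and $\lambda\simeq62.6$, so that
\begin{equation}
C_\ell\le8\cdot10^{-46}\sigma^2,\qquad \cD_{220}-\cD_{416}\le7\cdot10^{-82}\sigma^2 .
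\end{equation}
The observed values are $10^{-13}$ and $5.4\cdot10^{-10}$. Direct photons cannot
make even one of the peaks. The argument for Eq.~(\ref{old}) fails where it
identifies $\ell$ with the number of Compton wavelengths in the horizon. A region of
size $R$ at distance $\chi$ corresponds instead to $\ell\sim\chi/R$.

\section{The CMB temperature anisotropy and the Higgs mass}\label{s5}

Sound waves and rescattering could spread the perturbations over larger angles, so
we now include them. From $\eta_d$ to some $\eta_1<\eta_0/2$ the plasma is a fluid
with velocity $\bv$, sound speed $c_s^2\le1/3$ and conformal enthalpy
$w=a^4(\varepsilon+p)$. Its linear equations are
\begin{equation}\label{fluid}
\Delta'+\nabla\!\cdot\bv=0,\qquad(w\bv)'+w\nabla\Theta_0=0,\qquad\Theta_0=c_s^2\Delta ,
\end{equation}
where $\Delta$ is the relative perturbation of the entropy density and the prime is
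$\partial_\eta$.

After $\eta_1$ we use the Boltzmann equation for polarized Thomson scattering
\cite{HuWhite}. Let $\Pi=1-\bn\bn$, and let a bar denote the average over $\bn$. The
photons are described by a transverse symmetric matrix $\psi(\eta,\bx,\bn)$, with
$\Theta=\frac12\operatorname{tr}\psi$ and $\bv_\gamma=3\overline{\bn\Theta}$:
\begin{equation}\label{boltz}
\psi'+\bn\!\cdot\!\nabla\psi=-\kappa\big[\psi-\tfrac32\Pi\,\overline\psi\,\Pi
-(\bn\!\cdot\!\bv)\Pi\big],\qquad
\bv'+\frac{a'}a\bv=\frac\kappa\beta(\bv_\gamma-\bv).
\end{equation}
At $\eta_1$ we match $\psi=(\Theta_0+\bn\cdot\bv)\Pi$. The opacity $\kappa(\eta)\ge0$
is arbitrary. The ratio $\beta(\eta)$ of the inertia of the scatterers to that of
the photons need only have $\beta/a^2$ non-increasing. This holds for baryons
($\beta\propto a$) and for annihilating pairs.

The data at $\eta_d$ are $u=(\Theta_0,\bv/\sqrt3)$. Appendix C shows that the
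quadratic norm of each Fourier mode grows by at most the factor
\begin{equation}\label{G}
G^2=\frac{[1+\beta(\eta_1)]\,e^{V}}{3c_s^2(\eta_d)},\qquad
V=\int_{\eta_d}^{\eta_1}\max\{(\ln c_s^2)',0\}\,d\eta .
\end{equation}
Let $dP(\eta)$ be the probability distribution of the time of last scattering, with
unscattered photons assigned to $\eta_1$. Combining Eq.~(\ref{G}) with
Eq.~(\ref{shell}), Appendix C gives
\begin{equation}\label{general}
\sqrt{C_\ell}\le\sqrt{72\pi}\,G\sigma\int
\min\Big\{1,\frac{\sqrt\lambda\,R}{2(\eta_0-\eta)}\Big\}dP(\eta)
\end{equation}
for every $\ell$ and every ionization history.

Suppose that $\kappa\le\kappa_0$ for $\eta>\eta_0/2$, that is, for redshifts below
$0.41$. Put $b=\sqrt\lambda R/2$. The times $\eta\le\eta_0/2$ contribute at most
$2b/\eta_0$ to the integral. At later times $dP\le\kappa_0d\eta$, so they contribute
at most $\kappa_0b[1+\ln(\eta_0/2b)]\le\kappa_0b\lambda$. Hence
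\begin{equation}\label{main}
C_\ell\le18\pi\lambda G^2\sigma^2\,(2+\lambda\kappa_0\eta_0)^2\,(R/\eta_0)^2 .
\end{equation}

We choose $a_d=10^{-10}$, which leaves all physics above $T\simeq2$~MeV arbitrary,
and we take $\eta_1$ at $T\simeq50$~keV, where $\beta<0.1$. In between, $c_s^2$ has a
single dip, caused by $e^+e^-$ annihilation, and stays above $1/4$. Thus
$G^2\le1.1\,(4/3)^2<2$. Fully ionized baryons with $\Omega_b\simeq0.06$ give
$\kappa_0\eta_0\simeq0.003$, and we allow $0.01$. With $R/\eta_0=2\cdot10^{-20}$,
$\lambda\simeq53.4$ and $\sigma\le1$, as linear theory requires,
\begin{equation}\label{number}
C_\ell<2\cdot10^{-35}.
\end{equation}
This is more than twenty-one orders of magnitude below the first peak.

It remains to ask whether some statistic could extract $m_h$ from so weak a signal.
Write the measured multipoles, $2\le\ell\le L$, as
$\Theta_{\ell m}+b_{\ell m}+n_{\ell m}$. Here $n$ is independent Gaussian noise with
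spectrum $N_\ell$. The term $b$ contains the metric-induced anisotropy and the
foregrounds. It may be non-Gaussian and correlated with $\Theta$. We require only
that its distribution not depend on $m_h$, which means that the homogeneous
parameters are held fixed.

For given $\Theta$ and $b$, the relative entropy of the data with respect to $b+n$
is $\sum_{\ell m}|\Theta_{\ell m}|^2/2N_\ell$. Relative entropy is jointly convex
\cite{Cover}. Averaging over $\Theta$ and $b$ therefore shows that, for each $m_h$,
the distribution of the data has relative entropy at most
\begin{equation}\label{info}
I_{\max}=\frac12\sum_{\ell=2}^L(2\ell+1)\frac{\sup_{m_h}C_\ell}{N_\ell}
\end{equation}
with respect to one fixed distribution, that of $b+n$. Two consequences follow
\cite{Cover}. The mutual information between $m_h$ and the map is at most $I_{\max}$,
for any prior. By Pinsker's inequality, the probability of any outcome of any
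analysis changes by at most $\sqrt{2I_{\max}}$ when $m_h$ is changed.

For a full sky with $L=10^4$ and noise of $1\,\mu$K\,arcmin
($N_\ell\ge1.1\cdot10^{-20}$), Eq.~(\ref{number}) gives
\begin{equation}
I_{\max}<10^{-7}~\text{nats},\qquad\sqrt{2I_{\max}}<5\cdot10^{-4}.
\end{equation}
If the Higgs mass is $125$~GeV, any procedure that returns an interval excluding
$118$~GeV with probability $95\%$ would do so with probability above $94.9\%$ if the
mass were really $118$~GeV.

\section{Summary}

We have replaced the dimensional estimate (\ref{old}) by bounds that hold for every
local evolution of the vacuum. They rest on the cluster inequality (\ref{cluster}),
whose coefficient is optimal. The direct photons obey the asymptotically sharp bound
(\ref{direct}), and their spectrum has no peaks deeper than (\ref{nopeak}).
Rescattering leads to the bound (\ref{main}), whose numerical coefficient we have not
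optimized. No refinement of the kinetic equations for the primordial bosons can
therefore recover the Higgs mass from the CMB temperature anisotropy in this model.

The results of Section~\ref{s3} use only (i) and (ii) and do not depend on the
expansion law. The CMB bounds also use (iii), so we do not claim them for a
cosmology dominated by self-gravitating SM matter. Nor do they concern a dependence
on $m_h$ of homogeneous quantities, such as the mean temperature or the baryon number.

\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix A: The cluster inequality}

\textit{Locality on each mass shell.} Translate $u$ in time with the Hamiltonian of
the frozen theory. The commutator $[u_A(t,\bx),u_A(0,0)]$ vanishes for
$|\bx|>|t|+2R$. Taking the vacuum expectation and averaging over rotations, we get
\begin{equation}\label{loc}
\int\sin(\omega t)\,e^{i\bk\cdot\bx}\,d\mu=0\qquad\text{for }|\bx|>|t|+2R .
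\end{equation}
This relation survives the insertion of $\cos(M\zeta)$ for any real $\zeta$. That is
a known consequence of the Jost--Lehmann--Dyson representation \cite{JLD}, and we
include a short proof.

Smearing Eq.~(\ref{loc}) in $t$ and differentiating in $\bx$ gives
\begin{equation}\label{ann}
\int\varphi(\omega)\,p(\bk)\,e^{i\bk\cdot\bx_0}\,d\mu=0
\end{equation}
for every polynomial $p$ and every odd Schwartz function $\varphi$ of exponential
type less than $|\bx_0|-2R$. Introduce the Euclidean four-vectors $K=(\bk,M)$, of
length $\omega$, and $Y=(\bx-\bx_0,\zeta)$. Gegenbauer's expansion reads
\[
e^{iK\cdot Y}=2\sum_{n\ge0}i^n(n+1)\frac{J_{n+1}(\omega|Y|)}{\omega|Y|}\,
U_n(\hat K\cdot\hat Y),
\]
where $U_n$ are the Chebyshev polynomials of the second kind. The function
$\omega^nU_n$ is a polynomial in $K$, and $M^2=\omega^2-k^2$. So the part of each
term that is even in $M$ is a polynomial in $\bk$ and $\omega^2$, multiplied by an
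even entire function of $\omega$ of type $|Y|$.

Multiply this even part by $\sin(\omega t)h(\delta\omega)e^{i\bk\cdot\bx_0}$, where
$h$ is an even Schwartz function of finite exponential type with $h(0)=1$. The
partial sums of the series are bounded by a polynomial in $\omega$, so we may
integrate term by term. By Eq.~(\ref{ann}) each term gives zero, provided
$|t|+|Y|<|\bx_0|-2R$ and $\delta$ is small. If $\bx_0$ tends to infinity along
$\bx$, then $|\bx_0|-|Y|\to|\bx|$, so the condition can be met whenever
$|\bx|>|t|+2R$. The limit $\delta\to0$ proves the claim.

Decompose $\mu=\int\mu_M\,d\nu(M)$ into probability measures on the mass shells. By
uniqueness of the cosine transform and continuity in $(t,\bx)$, Eq.~(\ref{loc})
holds for $\nu$-almost every $\mu_M$. Differentiation at $t=0$ shows that the spatial
Fourier transform of $\omega\mu_M$ is supported in $|\bx|\le2R$. There is no atom at
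$\omega=0$, because the vacuum is unique and $\langle u\rangle=0$. By the
Paley--Wiener--Schwartz theorem the radial part of $\mu_M$ is
\begin{equation}
d\mu_M=\alpha(k)\,\frac{k^2dk}{\omega},\qquad
\int_0^\infty\alpha(k)\,\frac{k^2dk}{\omega}=1 .
\end{equation}
Here $\alpha$ is an even entire function of exponential type at most $2R$,
nonnegative and polynomially bounded on the real axis.

\textit{Bound on the density.} The integral $N=\int_0^\infty\alpha k\,dk$ is finite.
By Akhiezer's factorization theorem \cite{Boas}, a function with the properties just
listed equals $|g|^2$ on the real axis, with $g$ entire of type at most $R$. Let
$g_0$ and $g_1$ be the even and odd parts of $g$. Since $\alpha$ is even,
$\alpha(z)=\sum_{n=0,1}g_n(z)\,g_n(z^*)^*$.

Apply the Paley--Wiener theorem in the plane to $g_n(k)e^{in\phi}$, where $(k,\phi)$
are polar coordinates. It gives
\[
g_n(k)=\int_0^Rf_n(\rho)J_n(k\rho)\,\rho\,d\rho,\qquad
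\sum_{n=0,1}\int_0^R|f_n|^2\rho\,d\rho=N .
\]
The Cauchy--Schwarz inequality and $|J_n(z)|\le I_0(\operatorname{Im}z)$ now yield
\begin{equation}\label{alpha}
|\alpha(z)|\le\tfrac12NR^2\,I_0^2(R\operatorname{Im}z).
\end{equation}
At $z=0$ this is the known solution of Tur\'an's problem for the disc \cite{Turan}.

To bound $N$, use $\alpha\le NR^2/2$ on the real axis:
\[
\int_0^\infty\alpha\,dk\le\int_0^\infty\frac{kR}2\,\alpha\,dk
+\frac{NR^2}2\int_0^{2/R}\Big(1-\frac{kR}2\Big)dk=NR .
\]
So the mean of $1/k$ under the probability measure $\alpha k\,dk/N$ is at most $R$.
From $\omega\le k+M$ and Jensen's inequality,
\begin{equation}\label{N}
1\ge\int_0^\infty\frac{\alpha k\,dk}{1+M/k}\ge\frac N{1+MR}.
\end{equation}
In particular $Z(M)=\alpha(0)$ satisfies $0\le Z\le\frac12R^2(1+MR)$. Furthermore,
for $x\ge0$,
\[
e^{-x}I_0(x)=\frac1\pi\int_0^\pi e^{-x(1-\cos\theta)}d\theta
\le\frac1\pi\int_0^\pi\frac{d\theta}{1+x(1-\cos\theta)}=\frac1{\sqrt{1+2x}} .
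\]
Together with Eqs.~(\ref{alpha}) and (\ref{N}), this gives
\begin{equation}\label{imag}
|\alpha(iy)|\le\tfrac12R^2e^{2Ry}\qquad\text{for }y\ge M .
\end{equation}

\textit{The correlation function.} One mass shell contributes
$\xi_M(s)=(2is)^{-1}\int_{-\infty}^\infty\alpha(k)e^{iks}k\,dk/\omega$ to
$\xi/\sigma^2$. Being integrable, $\alpha$ is the Fourier transform of a continuous
function supported in $[-2R,2R]$. Hence $\alpha(k)e^{2iRk}$ tends to zero in the
upper half-plane. For $s>2R$ Jordan's lemma lets us wrap the contour around the cut
$k=iy$, $y\ge M$:
\begin{equation}\label{cut}
\xi_M(s)=\frac1s\int_0^\infty\alpha(iy)\,e^{-ys}\,dq,\qquad y=\sqrt{q^2+M^2}.
\end{equation}
Inserting Eq.~(\ref{imag}), using $y\ge q$ and integrating over $\nu$ proves
Eq.~(\ref{cluster}).

Bernstein's inequality \cite{Boas} states that
$|\alpha^{(n)}(0)|\le(2R)^n\sup_{\mathbb R}\alpha$. Since $\alpha$ is even, for
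$y\ge M$ it implies
\[
|\alpha(iy)-\alpha(0)|\le\tfrac12R^2(1+MR)(\cosh2Ry-1)\le R^4y^2e^{3Ry}.
\]
In Eq.~(\ref{cut}) the constant $\alpha(0)$ contributes $Z\,MK_1(Ms)/s$. For
$s\ge6R$ the rest is at most
\[
\frac{R^4}s\int_0^\infty y^2e^{-ys/2}dq
\le\frac{R^4}s\Big(\frac8{es}\Big)^2\frac4s<\frac{35R^4}{s^4},
\]
which proves Eq.~(\ref{tail}).

Finally, the weight $(R^2-\bx^2)^{-1/2}$ on the ball has Fourier transform
$2\pi^2RJ_1(kR)/k$. A free massless field averaged with it has $M=0$ and
$\alpha=2J_1^2(kR)/k^2$. Then $\alpha(iy)\ge\alpha(0)=R^2/2$, and Eq.~(\ref{cut})
gives $\xi\ge\sigma^2R^2/2s^2$.

\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix B: Absence of peaks}

Put $x=1-s^2/2\chi^2$, so that $C_\ell=2\pi\int_{-1}^1\xi P_\ell\,dx$. The
Christoffel--Darboux identity
$(\ell+1)(P_\ell-P_{\ell+1})=(1-x)\sum_{n\le\ell}(2n+1)P_n$ gives
\begin{equation}\label{CD}
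(\ell+1)(C_\ell-C_{\ell+1})=\frac\pi{\chi^2}\sum_{n=0}^\ell(2n+1)
\int_{-1}^1s^2\xi\,P_n\,dx=B_\ell+e_\ell .
\end{equation}
Here $B_\ell$ is the contribution of $W$, and $e_\ell$ is that of $s^2\xi-W$.

The formula $zK_1(z)=\int_0^\infty e^{-t-z^2/4t}dt$ represents $W$ as a positive
superposition of Gaussians in $s$. Each of them is a positive multiple of $e^{cx}$
with $c\ge0$, and so has nonnegative Legendre coefficients. Therefore
\begin{equation}\label{mono}
0\le B_0\le B_1\le B_2\le\dots
\end{equation}

The inequalities $zK_1(z)\le1$ and $z^2K_1(z)\le1$ give
$W\le\frac12\sigma^2R^2(1+R/s)$. We bound $|\xi|$ by $\sigma^2$ for $s<3R$ and by
Eq.~(\ref{cluster}) for $3R<s<6R$, and we use Eq.~(\ref{tail}) beyond $6R$. This
gives
\[
\int_0^{2\chi}|s^2\xi-W|\,s\,ds\le\sigma^2R^4
\Big[\frac{81}4+\frac{81}4+12+35\ln\frac\chi{3R}\Big]\le35\lambda\sigma^2R^4 .
\]
Since $|dx|=s\,ds/\chi^2$ and $|P_n|\le1$,
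\begin{equation}
|e_\ell|\le(\ell+1)^2\epsilon,\qquad\epsilon=35\pi\lambda\sigma^2(R/\chi)^4 .
\end{equation}

Sum the differences $C_n-C_{n+1}$ from $n=\ell+1$ to $n=2\ell+1$, and use
$C_{2\ell+2}\ge0$ and Eq.~(\ref{mono}):
\[
C_{\ell+1}\ge\sum_{n=\ell+1}^{2\ell+1}\Big[\frac{B_\ell}{n+1}-(n+1)\epsilon\Big]
\ge\frac{B_\ell}2-2(\ell+1)^2\epsilon .
\]
Equation (\ref{CD}) also gives
$\ell(C_\ell-C_{\ell+1})\le B_\ell+(\ell+1)^2\epsilon$. Consequently
\[
2\pi(\cD_{\ell+1}-\cD_\ell)=(\ell+1)\big[2C_{\ell+1}-\ell(C_\ell-C_{\ell+1})\big]
\ge-5(\ell+1)^3\epsilon .
\]
Summing up to $\ell'$ with $\sum_{n\le\ell'}n^3=[\ell'(\ell'+1)]^2/4$ yields
Eq.~(\ref{nopeak}), because $175/8<22$.

\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix C: Propagation through the plasma}

We follow one Fourier mode, whose data at $\eta_d$ are $u(\bk)$.

\textit{Fluid stage.} For adiabatic expansion $w'/w=(1-3c_s^2)a'/a\ge0$. The
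gradient terms of Eq.~(\ref{fluid}) cancel in the derivative of
$F=|\bv|^2+c_s^2|\Delta|^2$, so that
\[
F'=-2\frac{w'}w|\bv|^2+(c_s^2)'|\Delta|^2\le\max\{(\ln c_s^2)',0\}\,F .
\]
Viscosity would only add a negative term. Since $3c_s^2\le1$, we have
$F(\eta_d)\le|u|^2/c_s^2(\eta_d)$ and $|\Theta_0|^2+|\bv|^2/3\le F/3$. At $\eta_1$,
therefore,
\begin{equation}\label{E1}
E_1=|\Theta_0|^2+(1+\beta)|\bv|^2/3\le G^2|u(\bk)|^2 .
\end{equation}

\textit{Kinetic stage.} We use the linearized $H$-theorem. Put
$\|\psi\|^2=\frac12\overline{\operatorname{tr}\psi\psi^\dagger}$ and
$E=\|\psi\|^2+\beta|\bv|^2/3$, so that $E(\eta_1)=E_1$. The operator
$\mathcal K\psi=\frac32\Pi\overline\psi\Pi$ is self-adjoint, and its nonzero
eigenvalues are $1$ and $7/10$. It annihilates the dipole component
$(\bn\cdot\bv_\gamma)\Pi$ of $\psi$, whose squared norm is $|\bv_\gamma|^2/3$. Hence
$(\psi,(1-\mathcal K)\psi)\ge|\bv_\gamma|^2/3$. Free streaming conserves the norm,
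and Eq.~(\ref{boltz}) gives
\[
E'\le-\tfrac23\kappa|\bv_\gamma-\bv|^2+\tfrac13a^2(\beta/a^2)'|\bv|^2\le0 .
\]
Thus $\|\psi\|^2\le E_1$ and $|\bv_\gamma|^2\le3E_1$. The velocity equation implies
$|\bv|'\le(\kappa/\beta)(|\bv_\gamma|-|\bv|)$, so also $|\bv|^2\le3E_1$, however small
$\beta$ is.

\textit{Projection on the sky.} Integration along the line of sight \cite{Seljak}
gives
\begin{equation}\label{los}
\Theta(\bn)=\int S(\eta,-r\bn,\bn)\,dP(\eta),\qquad r=\eta_0-\eta .
\end{equation}
With $\tau=\int_\eta^{\eta_0}\kappa\,d\eta$, the measure $dP$ has density
$\kappa e^{-\tau}$ and an atom $e^{-\tau(\eta_1)}$ at $\eta_1$. At the atom
$S=\Theta_0+\bn\cdot\bv$, and elsewhere
$S=\frac12\operatorname{tr}\mathcal K\psi+\bn\cdot\bv$. In both cases $S$ is a
polynomial in $\bn$ of degree at most two. Its even and odd parts are orthogonal, and
each has mean square at most $E_1$. So for each mode
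$\overline{|S|^2}\le2G^2|u(\bk)|^2$.

Consider the map that sends such a polynomial to the multipole-$\ell$ part of
$e^{-ir\bk\cdot\bn}S(\bn)$. By the addition theorem its squared Hilbert--Schmidt norm
is
\[
(2\ell+1)\sum_{p=0}^2(2p+1)\sum_n\gamma^{\ell p}_n\,j_n^2(kr),
\qquad\text{where}\quad P_\ell P_p=\sum_n\gamma_n^{\ell p}P_n .
\]
The coefficients $\gamma_n^{\ell p}$ are nonnegative, being squared Clebsch--Gordan
coefficients, and their sum over $n$ is one. We bound the operator norm by the
Hilbert--Schmidt norm and integrate over the spectrum $\sigma^2d\mu$ of the data. A
single shell of radius $r$ then has
\[
C_\ell\le4\pi\cdot2G^2\cdot9\,\max_nc_n(r)
\le72\pi G^2\sigma^2\min\{1,\lambda R^2/4r^2\},
\]
by Eq.~(\ref{shell}). Since $\sqrt{C_\ell}$ is a seminorm of the random field,
Minkowski's inequality applied to Eq.~(\ref{los}) proves Eq.~(\ref{general}).

\begin{thebibliography}{99}
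\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A1 (2020).
\bibitem{Arbuzov} A.B. Arbuzov, B.M. Barbashov, A. Borowiec, V.N. Pervushin,
S.A. Shuvalov, and A.F. Zakharov, arXiv:0802.3427.
\bibitem{PDG} S. Navas \textit{et al.} (Particle Data Group), Phys. Rev. D
\textbf{110}, 030001 (2024).
\bibitem{Pervushin} V.N. Pervushin, arXiv:0804.4821.
\bibitem{Book} V. Pervushin and A. Pavlov, \textit{Principles of Quantum Universe},
arXiv:1402.0354.
\bibitem{Traschen} J. Traschen, Phys. Rev. D \textbf{31}, 283 (1985).
\bibitem{Robinson} J. Robinson and B.D. Wandelt, Phys. Rev. D \textbf{53}, 618 (1996).
\bibitem{Turok} N. Turok, astro-ph/9604172; Phys. Rev. Lett. \textbf{77}, 4138 (1996).
\bibitem{Greene} K. Greene, A. Ireland, G. Krnjaic, and Y. Tsai, arXiv:2601.20967.
\bibitem{Durrer} R. Durrer and A. Melchiorri, arXiv:2608.20595.
\bibitem{Hu} W. Hu, arXiv:2608.09709; A. Ireland, arXiv:2608.09897.
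\bibitem{Wald} R.M. Wald, Gen. Rel. Grav. \textbf{24}, 1111 (1992).
\bibitem{AHR} H. Araki, K. Hepp, and D. Ruelle, Helv. Phys. Acta \textbf{35}, 164 (1962).
\bibitem{Buchholz} D. Buchholz, Commun. Math. Phys. \textbf{52}, 147 (1977);
\textbf{129}, 631 (1990).
\bibitem{Fredenhagen} K. Fredenhagen, Commun. Math. Phys. \textbf{97}, 461 (1985).
\bibitem{HuWhite} W. Hu and M. White, Phys. Rev. D \textbf{56}, 596 (1997).
\bibitem{Cover} T.M. Cover and J.A. Thomas, \textit{Elements of Information Theory},
2nd ed. (Wiley, 2006).
\bibitem{JLD} R. Jost and H. Lehmann, Nuovo Cim. \textbf{5}, 1598 (1957);
F.J. Dyson, Phys. Rev. \textbf{110}, 1460 (1958).
\bibitem{Boas} R.P. Boas, \textit{Entire Functions} (Academic Press, 1954),
Chapters 7 and 11.
\bibitem{Turan} C.L. Siegel, Acta Math. \textbf{65}, 307 (1935);
D.V. Gorbachev, Math. Notes \textbf{69}, 313 (2001).
\bibitem{Seljak} U. Seljak and M. Zaldarriaga, Astrophys. J. \textbf{469}, 437 (1996).
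\end{thebibliography}
\end{document}
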